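\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{On uniqueness in the planar Steiner problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Basok, Cherkashin, Rastegaev and Teplitskaya that, for $n\geq4$, the planar $n$-point configurations with more than one Steiner tree form a set of Hausdorff dimension $2n-1$. The upper bound follows from Maxwell's length formula and a maximum principle for a piecewise affine function. The lower bound follows from the example of a square. We rely only on the classical description of Steiner trees: subanalytic sets are not used, and Oblakov's theorem on codirected trees is proved along the way.
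\end{abstract}

\section{Introduction}

We identify the plane with $\CC$ and write $\HH$ for length, that is, one-dimensional Hausdorff measure. The subject of this note is the following question.

\begin{problem}\label{problem}
Given $P=(x_1,\dots,x_n)\in\CC^n$, minimize $\HH(S)$ over all connected sets $S\subset\CC$ that contain $x_1,\dots,x_n$.
\end{problem}

The minimizers are the \textit{Steiner trees} for $P$, and the points $x_j$ are their \textit{terminals}. We take the following classical facts from~\cite{GP,HRW}. A Steiner tree always exists and lies in the convex hull of the terminals. It is a plane tree with straight edges and at most $2n-2$ vertices, and all terminals are among the vertices. Adjacent edges meet at an angle of at least $2\pi/3$. The non-terminal vertices, called \textit{Steiner points}, have degree $3$, so all three angles at such a point equal $2\pi/3$.

Any finite plane tree with straight edges whose vertices include the terminals and satisfy these angle and degree conditions is called \textit{locally minimal}. Such a tree is \textit{full} if each terminal is a leaf. Cutting a locally minimal tree at its terminals breaks it into full trees, its \textit{full components}. In a full tree the directions of any two edges differ by a multiple of $\pi/3$.

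The simplest example of non-uniqueness is a square, whose corners have exactly the two Steiner trees of Fig.~\ref{fig:square}. (A right angle has no room for two edges, so a Steiner tree is full. By planarity each of its two Steiner points is joined to two adjacent corners. Each of the two pairings of corners gives one tree~\cite{Melzak}, and a rotation exchanges these trees.)

A configuration of $n$ distinct points is \textit{ambiguous} if it has at least two Steiner trees. We denote the set of ambiguous configurations by $\Aa\subset\CC^n=\RR^{2n}$. Ivanov and Tuzhilin~\cite{IT} showed that $\Aa$ is nowhere dense. The question whether it has measure zero is due to Edelsbrunner and Strelkova~\cite{ES}, and was settled by the following result. Here and below $\dim$ is the Hausdorff dimension.

\begin{theo}[Basok--Cherkashin--Rastegaev--Teplitskaya,~\cite{BCRT}]\label{main}
For every $n\geq4$ one has $\dim\Aa=2n-1$.
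\end{theo}

Our aim is a simpler proof of Theorem~\ref{main}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
  \begin{scope}
    \draw[very thick,blue] (-1,1)--(-0.4226,0)--(-1,-1)
      (1,1)--(0.4226,0)--(1,-1) (-0.4226,0)--(0.4226,0);
    \foreach \x in {-1,1} \foreach \y in {-1,1} \fill (\x,\y) circle (2pt);
    \node[left] at (-1,1) {$q_1$};   \node[right] at (1,1) {$q_2$};
    \node[right] at (1,-1) {$q_3$};  \node[left] at (-1,-1) {$q_4$};
  \end{scope}
  \begin{scope}[shift={(5,0)}]
    \draw[very thick,blue] (-1,1)--(0,0.4226)--(1,1)
      (-1,-1)--(0,-0.4226)--(1,-1) (0,0.4226)--(0,-0.4226);
    \foreach \x in {-1,1} \foreach \y in {-1,1} \fill (\x,\y) circle (2pt);
    \node[left] at (-1,1) {$q_1$};   \node[right] at (1,1) {$q_2$};
    \node[right] at (1,-1) {$q_3$};  \node[left] at (-1,-1) {$q_4$};
  \end{scope}
\end{tikzpicture}
\caption{The Steiner trees $S_1$ and $S_2$ of a square.}
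\label{fig:square}
\end{figure}

\subsection{Earlier proofs and sources of the argument}

Two trees with the same terminals are \textit{codirected} if they leave every terminal in the same directions. The upper bound in~\cite{BCRT} is obtained in two steps. First, the theory of subanalytic sets and a first variation argument reduce it to the case of codirected trees. Second, a theorem of Oblakov~\cite{Oblakov}, which extends a result of~\cite{IT}, says that codirected locally minimal trees coincide. The shortest proof of Oblakov's theorem known to us is due to Cherkashin~\cite{Cherkashin}. Following Oblakov, it turns the symmetric difference of the trees into a cubic graph by local replacements. It then shows that this graph is bipartite and counts its vertices of two types in two ways. The lower bound in~\cite{BCRT} uses the infinite Steiner tree of Paolini, Stepanov and Teplitskaya~\cite{PST}.

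We keep the two-step plan but carry out both steps differently. In the first step Maxwell's formula (see~\cite{GP,ITMaxwell}) replaces subanalytic geometry by a finite list of explicit functions. In the second step we lift the difference of the trees to a piecewise affine function and look at its maximum, so that no replacements or vertex counts are needed. The lifting is also a construction of Maxwell~\cite{Maxwell}, and the idea of examining its maximum is borrowed from the work of Connelly, Demaine and Rote on the carpenter's rule problem~\cite{CDR}. The left-hand side of~\eqref{eq:rhombus} below is the rhombus expression familiar from the hives of Knutson and Tao~\cite{KT}. What makes the maximum principle work for Steiner trees is that the slopes of the lifting are integers. For the lower bound we keep the projection argument of~\cite{BCRT}, with a square in place of the infinite tree.

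\medskip
\textbf{Structure of the paper.} Section~\ref{sec:codirected} treats codirected trees. Maxwell's formula and the functions it produces are discussed in Section~\ref{subsec:forms}, and Theorem~\ref{main} is proved in Section~\ref{subsec:proof}.

\section{Coincidence of codirected trees}
\label{sec:codirected}

We need Oblakov's theorem only for full trees.

\begin{prop}[Oblakov,~\cite{Oblakov}]\label{prop:codirected}
If two full locally minimal trees $S$ and $S'$ have the same terminals and are codirected, then $S=S'$.
\end{prop}

\subsection{Lifting of a pair of trees}

Put $\zeta=e^{i\pi/3}$; the index $k$ will run over the residues modulo $6$. Rotate the plane so that every edge of $S$ and $S'$ is parallel to a power of $\zeta$. Regard $G=S\cup S'$ as a plane graph whose vertices are the vertices of the two trees and the crossing points of their edges. Give an edge $e$ of $G$ the weight $w(e)=1$ if it lies only in $S$, the weight $-1$ if it lies only in $S'$, and the weight $0$ if it lies in both.

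For $x\in\CC$ let $w_k(x)$ be the weight of the edge that runs from $x$ in the direction $\zeta^k$, or $0$ if there is none. Then
\begin{equation}\label{eq:balance}
\sum_k w_k(x)\,\zeta^k=0
\qquad\text{and}\qquad
\sum_k w_k(x)\geq-3 .
\end{equation}
Indeed, at a terminal all $w_k(x)$ vanish, because the trees are codirected. At any other point each tree has no directions, two opposite directions, or three directions at angles $2\pi/3$, and in each case their sum is zero.

When a path crosses an edge $e$, let $h_e$ denote $2/\sqrt3$ times the signed distance to the line of $e$, taken positive on the side that the path enters. The factor is chosen so that the derivatives of $h_e$ in the directions $\zeta^k$ belong to $\{0,\pm1\}$.

\begin{lemma}\label{lemma:lifting}
There is a continuous function $\varphi\colon\CC\to\RR$ which vanishes on the unbounded face of $G$ and is affine on every face, and whose affine expression changes by $w(e)h_e$ when an edge $e$ is crossed. At every point $x$ the one-sided derivatives $a_k(x)$ of $\varphi$ in the directions $\zeta^k$ are integers, and
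\begin{equation}\label{eq:rhombus}
a_{k-1}(x)+a_{k+1}(x)-a_k(x)=w_k(x).
\end{equation}
\end{lemma}

\begin{proof}
To define $\varphi$ on a face, reach this face from the unbounded one by a path transversal to $G$, and add up the functions $w(e)h_e$ over all crossings. For a small counterclockwise loop around a vertex $x$ this sum is the function
\[
z\mapsto \frac{2}{\sqrt3}\operatorname{Im}\Big((z-x)\sum_k w_k(x)\,\zeta^{-k}\Big),
\]
which is zero by~\eqref{eq:balance}. As the plane is simply connected, the sum vanishes for every loop, and the definition does not depend on the path. Since $h_e=0$ on $e$, the pieces fit together continuously. Each piece is an integer combination of the functions $h_e$, so the numbers $a_k(x)$ are integers.

Let $\alpha$ be the linear part of $\varphi$ on a small sector at $x$ between the directions $\zeta^{k-1}$ and $\zeta^k$. Then $a_{k-1}(x)=\alpha(\zeta^{k-1})$ and $a_k(x)=\alpha(\zeta^k)$. Passing to the next sector gives $a_{k+1}(x)=\alpha(\zeta^{k+1})+w_k(x)$. Now~\eqref{eq:rhombus} follows from $\zeta^{k-1}+\zeta^{k+1}=\zeta^k$.
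\end{proof}

\subsection{Proof of Proposition~\ref{prop:codirected}}

The function $\varphi$ has compact support, so it attains its maximum $M$ at some point $x$. Suppose that $M>0$. The six numbers $a_k=a_k(x)$ are non-positive integers. Summing~\eqref{eq:rhombus} over $k$ we get
\[
\sum_k a_k=\sum_k w_k(x)\geq-3,
\]
so $a_k=0$ for some $k$. For this $k$ we have $a_{k-1}+a_{k+1}=w_k(x)\geq-1$, so one of $a_{k-1}$, $a_{k+1}$ is zero too. Hence $\varphi=M$ on a small sector at $x$, and therefore on a whole face $F$ of $G$.

The face $F$ is bounded, because $M>0$. Its boundary thus contains a cycle, and so it has an edge $e$ that does not lie in the tree $S'$. Then $w(e)=1$, and just across $e$ we find $\varphi=M+h_e>M$. This contradiction shows that $\varphi\leq0$.

Exchanging $S$ and $S'$ replaces $\varphi$ by $-\varphi$, so $\varphi\equiv0$. Thus all weights vanish, which means that $S=S'$. \qed

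\section{Proof of Theorem~\ref{main}}
\label{sec:main}

We first encode trees by linear forms, and then estimate $\dim\Aa$ from both sides.

\subsection{Linear forms of a locally minimal tree}
\label{subsec:forms}

Let $\Ll$ be the finite set of non-zero linear forms on $\CC^n$ whose non-zero coefficients are powers of $\zeta$, the first of them being equal to $1$. No two forms in $\Ll$ are proportional.

\begin{lemma}\label{lemma:maxwell}
Fix a configuration $P$ of $n$ distinct points. To every locally minimal tree $S$ for $P$ one can assign a set $\Ll(S)\subset\Ll$ so that different trees get different sets and
\[
\HH(S)=\sum_{\ell\in\Ll(S)}|\ell(P)|.
\]
\end{lemma}

\begin{proof}
Let $C$ be a full component of $S$ with terminals $x_j$, $j\in J$, and let $u_j$ be the unit vector along the edge of $C$ at $x_j$, pointing towards $x_j$. An edge $[a,b]$ with unit direction $u=(b-a)/|b-a|$ has length $\bar u b-\bar u a$. When we add these lengths over the edges of $C$, the three terms at each Steiner point cancel, and we obtain Maxwell's formula
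\[
\HH(C)=\sum_{j\in J}\bar u_jx_j .
\]
Put $m=\min J$ and $\ell_C(z)=\sum_{j\in J}u_m\bar u_jz_j$. Then $\ell_C\in\Ll$ and $\ell_C(P)=u_m\HH(C)$, so $|\ell_C(P)|=\HH(C)$.

The form $\ell_C$ determines the set $J$ and the vector $u_m=\ell_C(P)/|\ell_C(P)|$, and hence, through its coefficients, all the vectors $u_j$. By Proposition~\ref{prop:codirected} it determines $C$. So we may take for $\Ll(S)$ the set of the forms $\ell_C$ of all full components of $S$.
\end{proof}

\begin{lemma}\label{lemma:zeros}
Let $f=\sum_{\ell\in\Ll}c_\ell|\ell|$, where the real numbers $c_\ell$ are not all zero. Then $\dim\{f=0\}\leq2n-1$.
\end{lemma}

\begin{proof}
The union $K$ of the kernels of the forms in $\Ll$ consists of finitely many complex hyperplanes. So $\dim K=2n-2$, and the set $\Omega=\CC^n\setminus K$ is open, dense and connected. The function $f$ is real analytic on $\Omega$.

Choose $\ell$ with $c_\ell\neq0$ and a point that lies in $\ker\ell$ but in none of the other kernels. At this point $|\ell|$ is not differentiable while all other terms of $f$ are, so $f$ is not identically zero. By continuity it is not identically zero on $\Omega$, and hence it vanishes to finite order at each of its zeros in $\Omega$. Every such zero therefore lies in one of the countably many smooth hypersurfaces $\{\partial^\beta f=0,\ \nabla\partial^\beta f\neq0\}\subset\Omega$, where $\beta$ is a multi-index.
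\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{subsec:proof}

For the lower bound it is convenient to let terminals coincide. Denote by $L(P)$ the length of a Steiner tree for $P\in\CC^n$. Joining old terminals to new ones by segments gives $|L(P)-L(P')|\leq\sum_j|x_j-x_j'|$, so $L$ is continuous. We regard trees as points of the space of non-empty compact subsets of the plane with the Hausdorff metric.

\begin{lemma}\label{lemma:stability}
If an open subset $\Uu$ of this space contains all Steiner trees for $P$, then it contains all Steiner trees for every configuration sufficiently close to $P$.
\end{lemma}

\begin{proof}
Otherwise there are configurations $P_r\to P$ with Steiner trees $T_r\notin\Uu$. These trees have at most $2n-2$ vertices and lie in a bounded region. Passing to a subsequence, we may assume that they are drawings of one abstract tree and that their vertices converge. The limit $T\notin\Uu$ is a connected union of segments containing the points of $P$, and $\HH(T)\leq\lim L(P_r)=L(P)$. So $T$ is a Steiner tree for $P$, a contradiction.
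\end{proof}

\begin{lemma}\label{lemma:lower}
If $n\geq4$, then $\dim\Aa\geq2n-1$.
\end{lemma}

\begin{proof}
Let $Q=(q_1,q_2,q_3,q_4,\dots,q_4)\in\CC^n$ list the corners of a square, with the last corner repeated. Take disjoint open neighborhoods $\Uu_1$, $\Uu_2$ of its two Steiner trees $S_1$, $S_2$. By Lemma~\ref{lemma:stability} there is an open ball $B$ centered at $Q$ such that all Steiner trees for configurations in $B$ belong to $\Uu_1\cup\Uu_2$. Let $B_i$ consist of those configurations in $B$ whose Steiner trees all belong to $\Uu_i$. The sets $B_1$ and $B_2$ are disjoint, and they are open by the same lemma. Each configuration in $E=B\setminus(B_1\cup B_2)$ has one Steiner tree in $\Uu_1$ and another in $\Uu_2$.

To see that $B_i\neq\varnothing$, move $q_1$ by a small distance $\eps$ along its edge in $S_i$, to a point $q'$. The new configuration $Q'$ satisfies $L(Q')\leq L(Q)-\eps$. So if $T$ is any Steiner tree for $Q'$, then $T\cup[q_1,q']$ is a Steiner tree for $Q$. It must be $S_i$, since $S_1$ and $S_2$ leave $q_1$ in different directions. Thus $T$ is within distance $\eps$ of $S_i$, and $Q'\in B_i$ when $\eps$ is small.

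Fix $P_1\in B_1$ and $P_2\in B_2$. For every small $v\in\RR^{2n}$ the segment $[P_1+v,P_2+v]$ lies in $B$ and joins $B_1$ to $B_2$, so it meets $E$. Hence the orthogonal projection of $E$ along $P_2-P_1$ contains a $(2n-1)$-dimensional ball, and $\dim E\geq2n-1$. The configurations with a repeated point form a set of dimension $2n-2$, and the rest of $E$ is contained in $\Aa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P\in\Aa$, and let $S\neq S'$ be Steiner trees for $P$. They have equal lengths, so by Lemma~\ref{lemma:maxwell} we have $\Ll(S)\neq\Ll(S')$ and $P$ is a zero of the function
\[
\sum_{\ell\in\Ll(S)}|\ell|-\sum_{\ell\in\Ll(S')}|\ell| .
\]
Thus $\Aa$ is covered by the zero sets of the finitely many functions $\sum_{\ell\in\Ll}c_\ell|\ell|$ with $c_\ell\in\{0,\pm1\}$ not all zero. Lemma~\ref{lemma:zeros} gives $\dim\Aa\leq2n-1$, and Lemma~\ref{lemma:lower} gives the opposite inequality.
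\end{proof}

\begin{remark}
The upper bound used only that $S$ and $S'$ are different locally minimal trees of the same length. So the configurations admitting such a pair also form a set of dimension at most $2n-1$, as was shown in~\cite{BCRT}.
\end{remark}

\begin{remark}
Section~\ref{sec:codirected} also yields Oblakov's theorem for trees that are not full. Given two codirected locally minimal trees and an angle $\theta$, keep only the edges whose directions are congruent to $\theta$ modulo $\pi/3$. After a rotation the two resulting forests satisfy~\eqref{eq:balance}. The rest of the argument does not use connectedness, so the forests coincide for every $\theta$.
\end{remark}

\end{document}
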